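\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\mathchardef\mhyphen="2D
\newcommand{\RCA}{\mathbf{RCA_0}}
\newcommand{\WKL}{\mathbf{WKL_0}}
\newcommand{\ACA}{\mathbf{ACA_0}}
\newcommand{\Pmax}{\Pi^1_1\mhyphen\mathrm{MAX}}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\TS}{\mathrm{TS}}
\newcommand{\RRT}{\mathrm{RRT}}
\newcommand{\Col}{\mathsf{C}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}

\title[On the $\Pi^1_1$ Consequences of Ramsey-Type Theorems]{On the $\Pi^1_1$ Consequences of Ramsey-Type Theorems in All Exponents}
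\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $\Pi^1_1$ consequences of every Ramsey-like theorem, in every exponent, over $\RCA+B\Sigma_2+\neg I\Sigma_2$: they are axiomatized by a partition property of cuts whose exponent is lower by one. Over the same theory the free set, thin set and rainbow Ramsey theorems, for all exponents at once, are $\Pi^1_1$ conservative. We also axiomatize the maximum conservative extension of $\RCA+B\Sigma_n+\neg I\Sigma_n$ for $n\geq2$ and show that it is model complete.
\end{abstract}

\maketitle

\section{Introduction}

The arithmetical content of a combinatorial theorem is measured by its $\Pi^1_1$ consequences. The $\Pi^1_2$ sentences which add no such consequences to a $\Pi^1_2$ theory $T$ form a single conservative extension $\Pmax(T)$; this is due to Yokoyama \cite{yokoyama} and to Ikeda and Tsuboi (see \cite{towsner}). One would like to know axioms for this theory, which familiar theorems belong to it, and exactly what the others add. Towsner \cite{towsner} proved that $\Pmax(\RCA+I\Sigma_n)$ is $\Pi_2$ complete. Fiori-Carones, Ko{\l}odziejczyk, Wong and Yokoyama \cite{fkwy} proved the same for $B\Sigma_n$, but found that the maximum is computably enumerable over
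\[\Col_n=\RCA+B\Sigma_n+\neg I\Sigma_n.\]

The theory $\Col_2$ is where the difficulty of Ramsey's theorem for pairs lay. Cholak, Jockusch and Slaman \cite{cjs} showed that $\RT^2_2$ is $\Pi^1_1$ conservative over $I\Sigma_2$. After partial results over $B\Sigma_2$ \cite{py,lpy}, Hwang \cite{hwang} recently obtained full conservation, and Patey \cite{ovw} did the same for the ordered variable word theorem. Beyond pairs, Ramsey's theorem implies $\ACA$, but many of its weakenings do not. These include the free set, thin set and rainbow Ramsey theorems \cite{wang} and many of the Ramsey-like theorems of \cite{patey}. Lower bounds on the induction they prove are known in some cases \cite{my}. We know of no earlier $\Pi^1_1$ conservation theorem for free or thin sets in higher exponents over $\Col_2$.

In this paper we find the exact $\Pi^1_1$ consequences over $\Col_2$ of all Ramsey-like theorems. To each such statement $\Gamma$ about $n$-tuples we attach an explicit $\Pi^1_1$ sentence $\partial\Gamma$ about colorings of $(n-1)$-tuples in a cut. We prove that $\Col_2+\Gamma$ and $\Col_2+\partial\Gamma$ have the same $\Pi^1_1$ consequences (Corollary~\ref{main}). When $\Gamma$ applies to all colorings, this yields a decision procedure for membership in $\Pmax(\Col_2)$ (Theorem~\ref{decide}).

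The same argument puts the free set, thin set and rainbow Ramsey theorems in $\Pmax(\Col_2)$. This holds with the exponent quantified inside the theory, a form in which the first two are not provable in $\ACA$ \cite{cghj}. The failure of induction is essential: Towsner's coding theorem shows that the thin set theorem is not conservative over any $I\Sigma_m$ (Theorem~\ref{other}). Finally, we give one axiom scheme for $\Pmax(\Col_n)$, and show that it collapses the analytic hierarchy (Theorem~\ref{axioms}).

Our main tool is a finite tree, inside any countable model of $\Col_2$, each branch of which determines a cut isomorphic to the whole model. We do finite Ramsey theory on the tree, choose a branch, and carry the result back along the isomorphism. The back-and-forth argument adapts those of Kossak \cite{kossak} and \cite{fkwy}. The choice of a branch follows the indicator method of Kirby and Paris \cite{kp}, as used in \cite{py,lpy}. The trees are a form of the $\omega^d$-large sets of \cite{ks}, whose partition properties for pairs are studied in \cite{lp}. For $\Gamma=\RT^2_2$ we recover the $\neg I\Sigma_2$ case of Hwang's theorem. We know that theorem through \cite{ovw}, do not use it, and claim no novelty for our proof of that case.

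\section{Definitions}

Models of second-order arithmetic are written $(M,\mathcal{M})$ and are countable throughout; $\omega$ denotes the standard numbers. For a subset $A$ of $M$, or a finite tuple of subsets, $(M,A)\vDash B\Sigma_n$ means that $B\Sigma_n$, $I\Delta_0$ and $\exp$ hold with the parameter $A$. For $n\geq2$ this is a single arithmetical statement about $A$, and it implies that the $\Delta_1(A)$ sets form a model of $\RCA+B\Sigma_n$. Number parameters are absorbed into set parameters without comment.

A set is \emph{$M$-finite} if it is coded by an element of $M$. A \emph{cut} is a nonempty proper initial segment closed under successor. We use the following standard facts \cite{hp}. Under $I\Sigma_1$, primitive recursive functions are total and bounded $\Sigma_1$ sets are $M$-finite. Under $B\Sigma_2$ we have the \emph{pigeonhole principle}: a $\Delta_1$ function with bounded range takes some value unboundedly often. Also $I\Sigma_n(A)$ fails exactly when there is a $\Sigma_n(A)$ cut.

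The usual construction of a chain gives the following.

\begin{lemma}\label{chain}
Let $n\geq2$, let $(M,A)\vDash B\Sigma_n$, and let $\Psi$ be a set of $\Pi^1_2$ sentences. Suppose that whenever $(M,A,B)\vDash B\Sigma_n$, every $\Delta_1(A,B)$ instance of a member of $\Psi$ has a solution $G\subseteq M$ with $(M,A,B,G)\vDash B\Sigma_n$. Then $A$ belongs to a model $(M,\mathcal M)$ of $\RCA+B\Sigma_n+\Psi$.
\end{lemma}

Let $f:[\mathbb N]^n\to\mathbb N$. A set $H$ is \emph{free} if $f(E)\notin H\setminus E$ for all $E\in[H]^n$, \emph{thin} if $f([H]^n)\neq\mathbb N$, and a \emph{rainbow} if $f$ is injective on $[H]^n$. The sentences $\FS$ and $\TS$ say that for all $n$ and $f$ there is an infinite free, respectively thin, set. We write $\TS^n$ for the case of a fixed $n$. The sentence $\RRT$ says that for all $n$ and $k$, every $f$ taking each value at most $k$ times has an infinite rainbow. Deleting the least element of a free set leaves a thin set, so $\FS$ implies $\TS$.

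\begin{definition}[following \cite{patey}]
Fix standard $n,k\geq1$. A \emph{pattern} is a $k$-coloring of the $n$-element subsets of $\{1,\dots,m\}$, for some standard $m$. Given $f:[\mathbb N]^n\to k$, every $m$-element set has a pattern, read off from its increasing enumeration. For finite sets $V,W$ of patterns, the \emph{Ramsey-like statement} $\RT^n_k(V,W)$ says: if no finite set has its $f$-pattern in $V$, then there is an infinite set none of whose finite subsets has its $f$-pattern in $W$.
\end{definition}

For a sequence $l=(l_1,\dots,l_{m-1})$ and $i<j\leq m$, put $l(i,j)=\min\{l_i,\dots,l_{j-1}\}$. A $k$-coloring $\chi$ of sequences of length $n-1$ then determines the pattern
\[p_{\chi,l}(i_1<\dots<i_n)=\chi\bigl(l(i_1,i_2),\dots,l(i_{n-1},i_n)\bigr).\]
We say $\chi$ \emph{avoids $W$ on $L$} if $p_{\chi,l}\notin W$ whenever the entries of $l$ lie in $L$.

\begin{definition}
Let $\Gamma=\RT^n_k(V,W)$. We say \emph{$\partial\Gamma$ holds at the cut $I$} if, for every $b>I$ and every $M$-finite $\chi:[0,b]^{n-1}\to k$ which avoids $V$ on $[0,b]$, there is an $M$-finite $L\subseteq[0,b]$ such that $L\cap I$ is cofinal in $I$ and $\chi$ avoids $W$ on $L$. The $\Pi^1_1$ sentence $\partial\Gamma$ says that this holds at every $\Sigma^0_2$ cut.
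\end{definition}

Cuts $I$ and $J$ are \emph{linked} if some $M$-finite nondecreasing function $\rho$ maps $I$ cofinally into $J$. This is an equivalence relation; for symmetry use $j\mapsto\min\{i\mid\rho(i)\geq j\}$.

\begin{lemma}\label{link}
If $I$ and $J$ are linked and $\partial\Gamma$ holds at $I$, then it holds at $J$.
\end{lemma}
\begin{proof}
Given $\chi$ on $[0,b]^{n-1}$ with $b>J$, truncate the values of $\rho$ at $b$. Since $\rho$ commutes with minima, $p_{\chi\circ\rho,l}=p_{\chi,\rho(l)}$. So $\chi\circ\rho$ avoids $V$, and if $L$ works for $\chi\circ\rho$ then $\rho(L)$ works for $\chi$.
\end{proof}

\section{Trees of Copies}

Fix an increasing primitive recursive function $\beta$, with $\beta(x)\geq x+3$, which has the following Ramsey property. If the subsets of size at most $x$ of a set of size $\beta(x)$ are given $(x+1)^{x^{x^2}}$ colors, then on some set of size $x+3$ the color of a subset depends only on its size. Put
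\[g(x)=(x+1)^{2^{x+1}x^{x\beta(x)}}.\]

\begin{definition}
A \emph{tree} is an $M$-finite set $T$ of numbers with the structure of a rooted tree. We require that all leaves have the same depth, the \emph{height}, and that each node together with its descendants forms an interval of $T$ whose least element is that node. The tree is \emph{wide} if each internal node $x$ has exactly $\beta(x)$ children, and $g(x)<y$ whenever $x<y$ are in $T$.

A \emph{subtree} is a nonempty $M$-finite $S\subseteq T$, closed under ancestors, which contains a child of each internal node it contains. It \emph{branches at $e$} if every $x\in S$ of depth $e$ has at least $x+3$ children in $S$.
\end{definition}

The conservation results of Section~\ref{sec:cons} all rest on the next theorem.

\begin{theorem}\label{tool}
Let $(M,A)\vDash B\Sigma_2$, let $I$ be a $\Sigma_2(A)$ cut, and let $r\in M$. There are a wide tree $T$ of some height $d$, with root above $r$ and $d$, and a cut $D<d$ linked to $I$, with the following property.

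Let $S$ be a subtree which branches at cofinally many depths in $D$, and let $Z$ be $M$-finite. Then $S$ has a branch $x_0,\dots,x_d$ such that, for $M'=\sup_{e\in D}x_e$:
\begin{enumerate}
\item there is an isomorphism $\pi:(M,A)\to(M',A\cap M')$ fixing $I$ pointwise,
\item $(M',A\cap M',Z\cap M')\vDash B\Sigma_2$,
\item if $S$ branches at $e$, then $x_{e+1}$ is not the first child of $x_e$ in $S$; so the leaves of $S$ are cofinal in $M'$.
\end{enumerate}
\end{theorem}

Thus $G=\pi^{-1}(Z\cap M')$ is a subset of $M$ which preserves $B\Sigma_2$ over $A$. It has, relative to $A$, every arithmetical property that $Z\cap M'$ has in $M'$.

\subsection{Copies}

We treat $+$ and $\times$ as relations, and call a formula \emph{bounded} if each quantifier is bounded by a variable. Bounded formulas may be nonstandard; their satisfaction relation is $\Delta_1$ in the set parameters. The code of a formula is assumed to exceed the indices of its variables.

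Let $B$ be a tuple of sets, $u$ an increasing sequence with at least $k$ terms, and $\vec p=p_1,\dots,p_m$. Let $\tp^B_k(u,\vec p)$ be the set of codes below $k$ of bounded formulas about $B$, with free variables among $v_0,v_1,\dots$ and $w_1,\dots,w_m$, which hold when $v_i=u_i$ and $w_i=p_i$. This depends only on the first $k$ terms of $u$, and $\tp_k=\tp_{k'}\cap k$ for $k\leq k'$. For a cut $I$, put $\tp_I=\bigcup_{k\in I}\tp_k$.

We will write down three kinds of bounded formula: definitions of numbers up to $2^k$, the formula \eqref{ex} below, and the formula expressing goodness in Section~\ref{sec:fans}. Fix an increasing primitive recursive $\kappa$, with $\kappa(k)>2^k$, such that these have codes below $\kappa(k)$ when their indices are at most $k$. This choice depends only on syntax.

A cut is \emph{roomy} if it is closed under $(e,k)\mapsto\kappa^e(k)$, where $\kappa^e$ is the $e$-th iterate. Every $\Sigma_2(A)$ cut $I$ is contained in a roomy $\Sigma_2(A)$ cut linked to it. Indeed, take $\sup_{i\in I}h(i)$, where $h(0)=1$ and $h(i+1)=\kappa^{h(i)}(h(i))$.

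\begin{definition}
An \emph{approximation along $I$}, relative to $B$, is a $\Delta_1(B)$ family $(u^s)_{s\in M}$ of increasing sequences of a common length above $I$ such that, for each $i\in I$, the first $i+1$ terms are eventually constant. Its \emph{limit} is the resulting sequence $u=(u_i)_{i\in I}$, and $M_u=\sup_{i\in I}u_i$. An $M$-finite increasing sequence of length above $I$ is regarded as a constant approximation.
\end{definition}

\begin{lemma}\label{markers}
Let $(M,A)\vDash B\Sigma_2$, let $I$ be a $\Sigma_2(A)$ cut, and let $b>I$. There is an approximation $a^s=(a^s_0,\dots,a^s_b)$ along $I$, relative to $A$, such that each $a^s_i$ is nondecreasing in $s$ and $M_a=M$.
\end{lemma}
\begin{proof}
Let $I=\{i\mid\exists x\forall y\,\theta(i,x,y)\}$ with $\theta$ a $\Delta_0(A)$ formula. Let $m^s_i$ be the least $x\leq s$ such that
\[\forall i'\leq i\ \exists x'\leq x\ \forall y\leq s\ \theta(i',x',y),\]
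or $s$ if there is none. This is nondecreasing in both $i$ and $s$. Put $a^s_i=m^s_i+i$.

If $i\in I$, then $B\Sigma_2$ bounds $m^s_i$ independently of $s$. So $\sum_{i'\leq i}m^s_{i'}$ is eventually constant, by $I\Sigma_1$. If some $x$ bounded all the limits $a_i$, then $I$ would be defined by $\exists x'\leq x\,\forall y\,\theta(i,x',y)$. By $B\Sigma_1$ it would be a $\Pi_1$ cut, contradicting $I\Sigma_1$.
\end{proof}

In particular, $a^s_j$ tends to infinity with $s$ whenever $I<j\leq b$.

\begin{lemma}\label{iso}
Let $I$ be roomy, and let $(M,B)$ and $(M,C)$ satisfy $B\Sigma_2$. Let $u$ and $z$ be limits of approximations along $I$, relative to $B$ and $C$ respectively, with $\tp^B_I(u)=\tp^C_I(z)$. Then there is an isomorphism $(M_u,B\cap M_u)\to(M_z,C\cap M_z)$ fixing $I$ pointwise.
\end{lemma}
\begin{proof}
Say that $\vec p\in M_u^m$ \emph{matches} $\vec q\in M_z^m$ if $\tp^B_I(u,\vec p)=\tp^C_I(z,\vec q)$. The empty tuples match. Matching tuples agree on atomic formulas and on the formulas defining elements of $I$. By countability and symmetry, it suffices to extend a matching pair by a given $p\leq u_i$, where $i\in I$.

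Choose $b>I$ below the lengths of both approximations. By the pigeonhole principle, $\tp^B_b(u^s,\vec p,p)$ takes some value $t$ for unboundedly many $s$. Then $t\cap k=\tp^B_k(u,\vec p,p)$ for all $k\in I$. For such $k$ consider
\begin{equation}\label{ex}
\exists w_{m+1}\leq v_i\ \bigwedge_{\delta<k}\pm\delta,
\end{equation}
where $\delta$ ranges over formulas in the appropriate variables and is negated when $\delta\notin t$. This has its code in $I$ and holds of $(u,\vec p)$. So some $q\leq z_i$ has $\tp^C_k(z,\vec q,q)=t\cap k$.

For each $s$, let $q_s\leq z_i$ be least among the numbers which achieve $\tp^C_k(z^s,\vec q,q_s)=t\cap k$ for the greatest possible $k\leq b$. Some $q$ equals $q_s$ for unboundedly many $s$. For any $k\in I$, the first $k$ terms of $z^s$ are eventually those of $z$, and from then on this greatest value is at least $k$. Hence $(\vec q,q)$ matches $(\vec p,p)$.
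\end{proof}

Suppose $I$ is roomy, $a$ is as in Lemma~\ref{markers}, $B$ includes $A$, and $(M,B)\vDash B\Sigma_2$. A \emph{copy for $B$} is an $M$-finite increasing sequence $z$, of length above $I$, with $\tp^B_I(z)=\tp^B_I(a)$. By Lemma~\ref{iso}, the cut $M_z$ then carries a structure isomorphic to $(M,B)$. Copies exist. Indeed, $\tp^B_b(a^s)$ takes some value for unboundedly many $s$, and $a^s$ is a copy for each of those $s$.

\subsection{Fans}\label{sec:fans}

We begin the proof of Theorem~\ref{tool}. We may assume that $I$ is roomy. Fix $b>I$, the approximation $a^s$, and $\tau\subseteq b$ such that
\[X=\{s\mid\tp_b(a^s)=\tau\}\]
is unbounded. All types here are relative to $A$. Note that $\tp_k(a)=\tau\cap k$ for $k\in I$.

Let $i<j$. A \emph{$(j,k)$-fan over $(u_0,\dots,u_i)$} is a list $z^0,\dots,z^{N-1}$ of $N=\beta(u_i)$ increasing sequences such that:
\begin{itemize}
\item each $z^t$ has more than $\max(j,k)$ terms and begins with $u_0,\dots,u_i$,
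\item $\tp_k(z^t)=\tau\cap k$ for each $t$,
\item $g(u_i)<z^0_j$, and $g(\max z^t)<z^{t+1}_j$ for $t<N-1$.
\end{itemize}
This is a $\Sigma_1(A)$ property of the list and of the parameters $(u_0,\dots,u_i)$, $j$, $k$ and $\tau\cap k$. Fix a standard $\Sigma_1$ definition of it. Call $(u_0,\dots,u_j)$ \emph{$(i,k)$-good} if there is such a fan for which the list, the parameters and a witness to the definition all have codes at most $u_j$. When $j\leq k$, goodness is expressed by a bounded formula in $v_0,\dots,v_j$ with code below $\kappa(k)$.

\begin{lemma}\label{fan}
For each $i\in I$ there is a $j\in I$, with $j>i$, such that $(a_0,\dots,a_j)$ is $(i,k)$-good for every $k\leq b$.
\end{lemma}
\begin{proof}
First let $I<j\leq b$. For every $x$ there is an $s\in X$ such that $a^s$ begins with $a_0,\dots,a_i$ and $a^s_j>x$. By $\Sigma_1$ induction we can choose $\beta(a_i)$ such sequences in succession, forming a $(j,b)$-fan over $(a_0,\dots,a_i)$.

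The set of $j\in(i,b]$ for which there is a $(j,b)$-fan is $\Sigma_1$, so it has a least element $j_0$. It contains every $j\leq b$ above $I$, so $j_0\in I$. Fix a $(j_0,b)$-fan. It is a $(j,k)$-fan whenever $j_0\leq j\leq b$ and $k\leq b$, and by $B\Sigma_1$ the witnesses and parameters for all these facts have a common bound. Take $j\geq j_0$ in $I$ with $a_j$ above this bound and above the code of the fan.
\end{proof}

The point is that $j$ does not depend on $k$. The type $\tau$ therefore records the existence of fans, and the members of a fan have fans of their own at predictable positions.

\begin{lemma}\label{tree}
There are a cut $D$ linked to $I$, a number $d$ with $D<d\leq b$, and a wide tree of height $d$ with root above $r$ and $b$, such that for each branch $x_0,\dots,x_d$ there is a copy $z$ for $A$ with $M_z=\sup_{e\in D}x_e$.
\end{lemma}
\begin{proof}
For each $s$, consider the set of pairs $i<j\leq b$ such that $(a^s_0,\dots,a^s_j)$ is $(i,k)$-good for all $k\leq b$. Some value $P$ occurs for unboundedly many $s$. On $I\times I$, the set $P$ describes the limit $a$ correctly.

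Choose $i_0\in I$ with $a_{i_0}>r,b$. For $e<b$, let $i_{e+1}$ be the least $j$ with $(i_e,j)\in P$, or $b$ if there is none. By Lemma~\ref{fan}, $D=\{e\mid i_e\in I\}$ is a cut contained in $I$. The $i_e$ with $e\in D$ are cofinal in $I$, since otherwise $D$ would be $M$-finite. So $D$ is linked to $I$.

Let $\Phi(d)$ be the following $\Sigma_1$ statement.
\begin{quote}
There is a wide tree of height $d$ with root $a_{i_0}$ such that, for each branch $x_0,\dots,x_d$, some increasing sequence $z$ has $z_{i_e}=x_e$ for all $e\leq d$ and $\tp_{i_d}(z)=\tau\cap i_d$.
\end{quote}
It suffices to prove $\Phi(d)$ for all $d\in D$. For then $I\Sigma_1$ gives $\Phi(d)$ for some $d\leq b$ above $D$, and since $i_d>I$, the sequences $z$ are copies.

Fix $d\in D$. Put $k_d=i_d$ and $k_e=\kappa(k_{e+1})$ for $e<d$. These numbers lie in $I$, because $I$ is roomy. We build the tree by primitive recursion on depth. A node of depth $e$ will carry a sequence $u$ with $\tp_{k_e}(u)=\tau\cap k_e$, and the node itself will be the number $u_{i_e}$. The root carries some $a^s$ with $s\in X$ and $a^s_{i_0}=a_{i_0}$.

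Suppose a node of depth $e<d$ carries $u$. The sequence $(a_0,\dots,a_{i_{e+1}})$ is $(i_e,k_{e+1})$-good, and this is expressed by a formula with code below $k_e$. So $(u_0,\dots,u_{i_{e+1}})$ is good as well. Let the children carry the members of the least $(i_{e+1},k_{e+1})$-fan over $(u_0,\dots,u_{i_e})$ whose terms are all at most $u_{i_{e+1}}$.

Every descendant of a node carrying $u$ is at most $\max u$. Hence the inequalities in the definition of a fan show that the nodes are correctly ordered and that the tree is wide. The sequence carried by a leaf agrees up to position $i_e$ with the one carried by its ancestor of depth $e$. So it serves as $z$ in $\Phi(d)$.
\end{proof}

\subsection{Choosing a Branch}

\begin{proof}[Proof of Theorem \ref{tool}]
Take $T$ and $D$ from Lemma~\ref{tree}, and let $S$ and $Z$ be given. Suppose $p\leq\max T$ codes a pair $(\delta,x)$, where $\delta(w,x)$ is a bounded formula about $A$ and $Z$. Let $\mu(p)$ be the least $w\leq\max T$ satisfying $\delta(w,x)$, if there is one. This partial function is $M$-finite. The \emph{hull} of a node is the interval of $M$ from that node to its greatest descendant in $T$.

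Let $x_0$ be the root. If $S$ does not branch at $e$, let $x_{e+1}$ be the first child of $x_e$ in $S$. If it does, then $x_e$ has at least $x_e+2$ children in $S$ besides the first, and their hulls are disjoint. Let $x_{e+1}$ be the least of these whose hull contains no $\mu(p)$ with $p\leq x_e$. Now (3) is clear, and (1) follows from Lemmas~\ref{iso} and~\ref{tree}. In particular, $M'$ is closed under $+$ and $\times$.

Suppose $e\in D$ is a branching depth and $p=(\delta,x)\leq x_e$. No element of $M'$ lies beyond the hull of $x_{e+1}$. So $M'\vDash\exists w\,\delta(w,x)$ if and only if $\mu(p)<x_{e+1}$. Let $C$ be the $M$-finite set of those $p$ for which $\mu(p)<x_{e+1}$, where $e$ is the least branching depth with $p\leq x_e$. For $p\in M'$ this $e$ lies in $D$. Hence every $\Sigma_1(A,Z)$ formula is equivalent in $M'$ to one of the form $(\delta,x)\in C$.

Induction for these formulas is inherited from $M$. For $\Pi_1$ collection, suppose $c\in M'$ and for each $x<c$ there is a $y\in M'$ with $(\delta,(x,y))\notin C$. Every $c'>M'$ satisfies
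\[\forall x<c\ \exists y<c'\ (\delta,(x,y))\notin C.\]
So the least $c'\in M$ with this property lies in $M'$. This proves (2).
\end{proof}

\section{Colorings of Wide Trees}

For leaves $x<y$, let $\Delta(x,y)$ be the depth of their last common ancestor. Then $\Delta(x,z)=\min(\Delta(x,y),\Delta(y,z))$ for $x<y<z$. The \emph{shape} of a set of leaves $x_1<\dots<x_m$ is the sequence
\[(\Delta(x_1,x_2),\dots,\Delta(x_{m-1},x_m)).\]
The empty set has a shape of its own. The next lemma is a finite relative of the canonization arguments of Erd\H{o}s, Hajnal and Rado \cite{ehr}.

\begin{lemma}[$I\Sigma_1$]\label{canon}
Let $T$ be a wide tree with root $r$ and height $d<r$, and let $1\leq n<r$. Color the sets of at most $n$ leaves with at most $r$ colors. Then there is a subtree $S$, branching at every $e<d$, on whose leaves the color of a set depends only on its shape.
\end{lemma}
\begin{proof}
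We use induction on $d$; the statement is $\Pi_1$, and the case $d=0$ is trivial. Let $T_0<\dots<T_{N-1}$ be the trees rooted at the children of $r$, where $N=\beta(r)$. There are at most $(d+1)^n\leq r^r$ shapes to consider.

We choose subtrees $S_t$ of $T_t$ from right to left, maintaining the following condition.
\begin{quote}
$(*_t)$ Let $E$ be a set of leaves of $T_0,\dots,T_{t-1}$, and let $E_j$ be a set of leaves of $S_j$ for each $j\geq t$, with at most $n$ leaves in all. Then the color of their union depends only on $E$ and on the sequence of shapes of the $E_j$.
\end{quote}
Condition $(*_N)$ is trivial. Assume $(*_{t+1})$. To each set $F$ of at most $n$ leaves of $T_t$, assign the partial function which takes $E$ and a sequence of shapes for $E_{t+1},\dots,E_{N-1}$ to the color of $E\cup F\cup\bigcup_{j>t}E_j$. This is well defined by $(*_{t+1})$.

Let $x\geq r$ be the element of $T$ just before the root of $T_t$. There are at most $2^{x+1}$ sets $E$ and at most $x^{x\beta(x)}$ sequences of shapes. So there are at most $g(x)$ partial functions, and this is less than the root of $T_t$. The inductive hypothesis gives an $S_t$ on which the function assigned to $F$ depends only on the shape of $F$. This is $(*_t)$.

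Now color each set of indices $t_1<\dots<t_m$, with $m\leq n$, by a partial function. It takes a sequence of shapes of nonempty sets of leaves of $S_{t_1},\dots,S_{t_m}$ to the color of their union, and it is well defined by $(*_0)$. For each $m$ there are at most $(r+1)^{r^{r^2}}$ such functions. By the choice of $\beta$, there is a set $U$ of $r+3$ indices on which the function depends only on $m$.

Let $S=\{r\}\cup\bigcup_{t\in U}S_t$. Cutting the shape of a set of leaves at the entries $0$ recovers the number of its nonempty pieces and their shapes. So the shape determines the color.
\end{proof}

\begin{lemma}\label{realize}
Suppose the root is nonstandard and $S$ branches at every $e<d$. Then every sequence $l$ of standard length with entries below $d$ is the shape of a set of leaves of $S$.
\end{lemma}
\begin{proof}
Work in $S$, starting from its first leaf. From the $i$-th chosen leaf, pass to the first leaf descending from the next sibling of its ancestor of depth $l_i+1$. After $i$ steps, each ancestor is among the first $i+1$ children of its parent. So the required sibling always exists.
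\end{proof}

\section{\texorpdfstring{Conservation over $B\Sigma_2+\neg I\Sigma_2$}{Conservation over Collection without Induction}}\label{sec:cons}

\begin{theorem}\label{extend}
Let $(M,A)\vDash B\Sigma_2$ and let $I$ be a $\Sigma_2(A)$ cut. Then $A$ belongs to a model $(M,\mathcal M)$ of $\WKL+B\Sigma_2+\FS+\TS+\RRT$ which satisfies every Ramsey-like $\Gamma$ such that $\partial\Gamma$ holds at $I$.
\end{theorem}
\begin{proof}
By Lemma~\ref{chain}, it suffices to solve one instance, which we may take to be a component of $A$. Apply Theorem~\ref{tool}, with $r$ above the exponents and numbers of colors mentioned below. In each case we find $S$ and $Z$ such that $Z\cap M'$ solves the instance in $M'$. Then $\pi^{-1}(Z\cap M')$ is the required solution in $M$.

\emph{Weak K\"onig's lemma.} Take $S=T$, and let $Z$ be given by a string in the instance of length above $\max T$.

\emph{Free sets.} Given $f:[M]^n\to M$, color each set $F=\{y_0<\dots<y_n\}$ of leaves by $\{i\mid f(F\setminus\{y_i\})=y_i\}$. Let $S^*$ be given by Lemma~\ref{canon}. Obtain $S$ from $S^*$ by keeping only one child of each node of depth $d-1$, and let $Z$ be the set of leaves of $S$. Then $S$ branches at every depth in $D$, so $Z$ is cofinal in $M'$.

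In a subset of $Z$, replacing one element by a sibling from $S^*$ changes neither the order nor the shape. So if $f(F\setminus\{y_i\})=y_i$ for some $F\subseteq Z$, the same value of $f$ also equals each sibling of $y_i$ in $S^*$. This is absurd, so $Z$ is free.

\emph{Rainbows.} Suppose $f$ takes each value at most $k$ times, and take $r>k$. Color each set of at most $2n$ leaves by recording which pairs of its $n$-element subsets, named by position, have the same value under $f$. Define $S^*$, $S$ and $Z$ as before. Suppose $E\neq E'$ are in $[Z]^n$ and $f(E)=f(E')$. Replacing an element of $E\setminus E'$ by its siblings in $S^*$ gives more than $k$ sets with the value $f(E')$. So $Z$ is a rainbow.

\emph{Ramsey-like statements.} Let $f$ be an instance of $\Gamma=\RT^n_k(V,W)$. Lemma~\ref{canon} gives a subtree $S^*$ and a coloring $\chi:[0,d-1]^{n-1}\to k$ such that $f(E)=\chi(\text{shape of }E)$ for sets of $n$ leaves of $S^*$. A set of leaves with shape $l$ then has pattern $p_{\chi,l}$. By Lemma~\ref{realize}, $\chi$ avoids $V$ on $[0,d-1]$.

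By Lemma~\ref{link}, $\partial\Gamma$ holds at $D$. So $\chi$ avoids $W$ on some $L$ with $L\cap D$ cofinal in $D$. Obtain $S$ from $S^*$ by keeping all children at depths in $L$ and one child at other depths, and let $Z$ be its set of leaves. Shapes of subsets of $Z$ have their entries in $L$, so no subset of $Z$ has its pattern in $W$.
\end{proof}

The same trees show that the hypothesis on $\partial\Gamma$ is necessary.

\begin{theorem}\label{converse}
For every Ramsey-like $\Gamma$, the theory $\RCA+B\Sigma_2+\Gamma$ proves $\partial\Gamma$.
\end{theorem}
\begin{proof}
Work in a countable model of the theory. Let $I$ be a $\Sigma^0_2$ cut, let $b>I$, and let $\chi$ avoid $V$ on $[0,b]$. Take $a^s$ from Lemma~\ref{markers}. For $s<t$, let $\Lambda(s,t)$ be the least $i$ with $a^s_i\neq a^t_i$, or $b$ if there is none. By monotonicity, $\Lambda(s,t')=\min(\Lambda(s,t),\Lambda(t,t'))$ for $s<t<t'$. Define
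\[f(s_1<\dots<s_n)=\chi\bigl(\Lambda(s_1,s_2),\dots,\Lambda(s_{n-1},s_n)\bigr).\]
A set whose consecutive values of $\Lambda$ form the sequence $l$ has pattern $p_{\chi,l}$. So $f$ is an instance of $\Gamma$.

Let $H=\{h_0<h_1<\cdots\}$ be a solution, and put $\Lambda_H(x,y)=\Lambda(h_x,h_y)$. Since the $a^s$ converge along $I$ and $M_a=M$, we have:
\begin{enumerate}
\item[(i)] for each $i\in I$ there is an $x$ such that $\Lambda_H(y,z)>i$ whenever $x\leq y<z$,
\item[(ii)] for each $y$ there is an $i\in I$ such that $\Lambda_H(y,z)\leq i$ for all large $z$.
\end{enumerate}

Apply Theorem~\ref{tool} with $r>b+2$, taking $A$ to include $\Lambda_H$ and the parameters defining $I$. Lemma~\ref{canon} gives a subtree $S$, branching at every depth, and a function $\lambda$ such that $\Lambda_H(x,y)=\lambda(\Delta(x,y))$ on the leaves of $S$. Let $L$ be the range of $\lambda$. By Lemma~\ref{realize}, every $p_{\chi,l}$ with entries in $L$ is the pattern of a subset of $H$. So $\chi$ avoids $W$ on $L$.

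It remains to see that $L\cap I$ is cofinal in $I$. Take the branch given by Theorem~\ref{tool} for $S$ and $Z=\emptyset$. As $\pi$ fixes $I$ pointwise, (i) and (ii) hold in $M'$. For $e\in D$, let $y_e$ be a leaf of $S$ descending from the first child of $x_e$ in $S$. The $y_e$ are cofinal in $M'$, and $\Lambda_H(y_e,y_{e'})=\lambda(e)$ whenever $e<e'\in D$. By (ii), $\lambda(e)\in I$ for $e\in D$. By (i), these values are cofinal in $I$.
\end{proof}

\begin{cor}\label{main}
For any set $\mathcal G$ of Ramsey-like statements, the following theories have the same $\Pi^1_1$ consequences:
\begin{enumerate}
\item $\Col_2+\{\partial\Gamma\mid\Gamma\in\mathcal G\}$,
\item $\Col_2+\mathcal G$,
\item $\Col_2+\mathcal G+\WKL+\FS+\TS+\RRT$.
\end{enumerate}
In particular, $\FS$, $\TS$ and $\RRT$ belong to $\Pmax(\Col_2)$.
\end{cor}
\begin{proof}
By Theorem~\ref{converse}, each theory implies the one before. Suppose a $\Pi^1_1$ sentence fails in a countable model of (1). Let $A$ combine a counterexample with a set for which $I\Sigma_2$ fails. Theorem~\ref{extend} gives a model of (3) in which the sentence still fails.
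\end{proof}

\begin{remark}
For $\RT^2_k$, the sentence $\partial\Gamma$ says that one of $k$ color classes is cofinal in the cut. This is trivial, since $k$ is standard.

For a nontrivial example, let $\ell$ be the number of order types, with ties allowed, of sequences of length $n-1$. Let $\Gamma$ say that every $(\ell+1)$-coloring of $n$-tuples omits a color on an infinite set. Then $\partial\Gamma$ says that every $\chi$ with $\ell+1$ colors omits one on $L^{n-1}$, for some $L$ cofinal in the cut.

This is equivalent to $\RT^{n-1}_2$ on the cut. In one direction, finitely many applications of Ramsey's theorem make $\chi$ constant on each order type. In the other, color sequences by order type, splitting the increasing type in two according to a given coloring. By \cite{kky}, Ramsey's theorem on a $\Sigma^0_2$ cut is equivalent to Ramsey's theorem for $\Delta^0_2$ colorings with $\Delta^0_2$ solutions. So, over $\Col_2$, the thin set theorem for triples and four colors has exactly the $\Pi^1_1$ consequences of the principle $\Delta^0_2\mhyphen\RT^2_2$ studied there.
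\end{remark}

When there is no restriction on instances, we can decide conservativity. The random coloring below follows an idea of \cite{kwy}.

\begin{theorem}\label{decide}
The statement $\Gamma=\RT^n_k(\emptyset,W)$ belongs to $\Pmax(\Col_2)$ if and only if every $\chi:\omega^{n-1}\to k$ which gives all constant sequences the same color avoids $W$ on $\omega$. This condition is decidable.
\end{theorem}
\begin{proof}
Only sequences $l$ whose lengths are bounded in terms of $W$ matter, so the condition can be checked on a finite initial segment of $\omega$. If it holds, then $\partial\Gamma$ holds at every cut: take for $L$ a color class of $x\mapsto\chi(x,\dots,x)$ which is cofinal in the cut. Corollary~\ref{main} then applies.

Suppose it fails, as witnessed by a coloring $\chi_0$ of $m^{n-1}$, where $m\geq2$. By Theorem~\ref{converse}, it suffices to find a model of $\Col_2$ in which $\partial\Gamma$ fails. Let $K$ be a countable model of Peano arithmetic, let $b\in K$ be nonstandard, and put $s=\lceil\log b\rceil^2$.

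In $K$, color $[0,b]^{n-1}$ by giving constant sequences the same color as $\chi_0$ does, and the other sequences independent random colors. An $m$-element set carries an order-preserving copy of $\chi_0$ with some standard probability $q>0$. These events are independent for sets which pairwise share at most one point. Greedy selection finds $\epsilon s^2$ such sets in any set of size $s$, for a standard $\epsilon>0$. Since
\[(b+1)^s(1-q)^{\epsilon s^2}<1,\]
there is a $\chi\in K$ which avoids $W$ on no set of size $s$.

Enumerate the $K$-finite sets of size less than $s$ in order type $\omega$. Starting from $[0,b]$, choose nested intervals with increasing left endpoints, the $(i+1)$-st being disjoint from the $i$-th set. Each step need only divide the length by $4s$, and $(4s)^i<b$ for all standard $i$, so this is possible. The left endpoints determine a cut $I<b$ in which none of these sets is cofinal.

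Finally we make $I$ definable. Let $c_0\in K$ exceed $2^{b+1}$ and the code of $\chi$. Let $c_{i+1}$ be the least number above $c_i^2$ which bounds the least witnesses of all true $\Sigma_1$ statements, with parameters, coded below $c_i$. Then $M=\sup_{i\in I}c_i$ is a $\Sigma_1$ elementary cut of $K$. It satisfies $B\Sigma_2$, by the argument that ended the proof of Theorem~\ref{tool}. The recursion defining the $c_i$ is given by a conjunction of a $\Sigma_1$ and a $\Pi_1$ formula, and so is absolute to $M$. Hence $I$, the set of $i$ for which $M$ contains $(c_0,\dots,c_i)$, is $\Sigma_2$ in $M$. The $\Delta_1$ sets of $M$ form a model of $\Col_2$ in which $\partial\Gamma$ fails at $I$.
\end{proof}

For example, consider the Erd\H{o}s--Moser theorem in exponent $n\geq2$. It says that every $2$-coloring of $n$-tuples has an infinite set containing no $x_1<\dots<x_{n+1}$ whose $n$-element subsets alternate in color as the omitted point moves from left to right. If $l_i$ is a greatest entry of $l$, then omitting the $i$-th point and omitting the next one give the same color in $p_{\chi,l}$. So all these statements belong to $\Pmax(\Col_2)$.

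\section{Conservation over Other Fragments}

We now locate the arithmetical content of the free set theorem in the rest of the hierarchy. We use two published results.

The first is Belanger's jump inversion theorem \cite{belanger}, as stated in \cite{fkwy}. If $(M,A)\vDash B\Sigma_2$ and $(M,A'\oplus C)\vDash B\Sigma_1$, then there is a $B$ such that $(M,A,B)\vDash B\Sigma_2$ and $C$ is $\Delta_2(A,B)$.

The second is Towsner's coding theorem \cite{towsner}. Given a countable $(M,\mathcal M)\vDash\RCA+I\Sigma_m$ and any subset of $M$, one can enlarge $\mathcal M$, preserving $\RCA+I\Sigma_m$, so that this subset becomes $\Delta^0_{m+1}$.

\begin{theorem}\label{other}\
\begin{enumerate}
\item Every $\Pi^1_1$ consequence of $\WKL+\RT^2_2+\FS+\TS+\RRT$ is provable in $\Col_m$, for each $m\geq2$. It is also provable in $\RCA$ together with the sentences $I\Sigma_m\to B\Sigma_{m+1}$ for $m\geq1$.
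\item For each $m\geq1$, $\TS^{m+1}$ does not belong to $\Pmax(\RCA+I\Sigma_m)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) A model of the last theory satisfies either some $\Col_m$ with $m\geq2$, or full arithmetical induction. Suppose a $\Pi^1_1$ sentence fails in a model of one of these kinds. It suffices to find a countable $(M,A)\vDash B\Sigma_2$, where $A$ includes a counterexample, and a set $C$ with $(M,A'\oplus C)\vDash B\Sigma_1+\neg I\Sigma_1$. For then jump inversion gives $(M,A,B)\vDash B\Sigma_2+\neg I\Sigma_2$, and Theorem~\ref{extend} applies.

In the first case, arrange that $I\Sigma_m(A)$ fails, and take $C=A^{(m-1)}$.

In the second, let $(K,A)$ be countable and recursively saturated, with full induction and with $A$ a counterexample. There is a $K$-finite increasing sequence $(c_i)$, with $c_0$ nonstandard, such that for standard $i$ the number $c_{i+1}$ bounds the least witnesses of the first $i$ formulas with parameters below $c_i$. Then $M=\sup_{i\in\omega}c_i$ is an elementary cut of $(K,A)$. The jump of $A\cap M$ and the set $C=\{c_i\mid i\in\omega\}$ are traces on $M$ of $K$-finite sets, so together they satisfy $B\Sigma_1$. Since $C$ has order type $\omega$, $I\Sigma_1(C)$ fails.

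(2) Let $\sigma$ be the following $\Pi^1_1$ sentence.
\begin{quote}
If $\gamma(x)=\lim_{s_1}\cdots\lim_{s_m}f(x,s_1,\dots,s_m)$ exists for all $x$, then for every $c$ there are a finite set $F$ of size $c$ and a number $e$ such that $\gamma(x)\neq e$ for all $x\in F$.
\end{quote}
If $f$ omits $e$ on an infinite set $H$, then so does $\gamma$: choose $s_1,\dots,s_m\in H$ successively large enough. Thus $\RCA+\TS^{m+1}$ proves $\sigma$.

Take a countable nonstandard model of $\RCA+I\Sigma_m$. By meeting countably many requirements, define $\gamma:M\to M$ which maps every $M$-finite set of nonstandard size onto $M$. Towsner's theorem makes the graph of $\gamma$ a $\Delta^0_{m+1}$ set while preserving $I\Sigma_m$. Under $I\Sigma_m$, a total $\Delta^0_{j+1}$ function is the limit of a total $\Delta^0_j$ function whenever $1\leq j\leq m$ \cite[Section I.3]{hp}. So $\gamma$ is an $m$-fold limit of a function in the model, and $\sigma$ fails.
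\end{proof}

\section{Axioms for the Maximum}

Copies also account for every other conservative $\Pi^1_2$ sentence. Fix $n\geq2$. For sets $X,Z$ put $B=(X,Z,(X\oplus Z)^{(n-2)})$. If $(M,X,Z)\vDash B\Sigma_n$, then $(M,B)\vDash B\Sigma_2$, and the $\Sigma_n(X,Z)$ cuts are the $\Sigma_2(B)$ cuts.

For an arithmetical formula $\phi(X,Y)$, let $\Ext_\phi(X,Z)$ say the following.
\begin{quote}
For every $\Sigma_2(B)$ definition of a roomy cut $I$ and every $b>I$, with $a$ constructed as in Lemma~\ref{markers}, there are a copy $u$ for $B$ and a finite set $F$ such that the restriction of $(X,Z,F)$ to $M_u$ satisfies $B\Sigma_n$ and $\phi(X,F)$.
\end{quote}
This is arithmetical, since $I$, $a$ and $M_u$ are arithmetically definable. Let $\mathrm R_\phi$ be the $\Pi^1_2$ sentence
\[\forall X\,\bigl(\forall Z\,\Ext_\phi(X,Z)\to\exists Y\,\phi(X,Y)\bigr).\]

\begin{lemma}\label{ext}
Let $(M,X,Z)\vDash B\Sigma_n+\neg I\Sigma_n$. Then $\Ext_\phi(X,Z)$ holds if and only if there is a $Y\subseteq M$ with $(M,X,Z,Y)\vDash B\Sigma_n+\phi(X,Y)$.
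\end{lemma}
\begin{proof}
Given $u$ and $F$, pull $F\cap M_u$ back along the isomorphism of Lemma~\ref{iso}. Conversely, given $Y$, we have $(M,B,Y)\vDash B\Sigma_2$. For any $I$ and $b$, take a copy $u$ for $(B,Y)$, and let $F=Y\cap[0,\max u]$.
\end{proof}

\begin{theorem}\label{axioms}
For $n\geq2$, the sentences $\mathrm R_\phi$ axiomatize $\Pmax(\Col_n)$ over $\Col_n$. In this theory every formula is equivalent to a $\Pi^1_1$ formula and to a $\Sigma^1_1$ formula.
\end{theorem}
\begin{proof}
To see that the scheme is conservative, apply Lemma~\ref{chain}, starting from a set for which $I\Sigma_n$ fails. At a given stage, let $Z$ be the join of the sets added so far, including the initial one. Either $\Ext_\phi(X,Z)$ fails, and $Z$ refutes the hypothesis of $\mathrm R_\phi$, or Lemma~\ref{ext} supplies $Y$.

By Lemma~\ref{ext}, $\Col_n$ proves $\exists Y\phi(X,Y)\to\forall Z\,\Ext_\phi(X,Z)$; note that $\Ext_\phi(X,Z)$ is vacuous when $I\Sigma_n(X,Z)$ holds. Suppose $\psi=\forall X\exists Y\phi$ is in $\Pmax(\Col_n)$. The $\Pi^1_1$ sentence $\forall X\forall Z\,\Ext_\phi(X,Z)$ follows from $\Col_n+\psi$, hence from $\Col_n$. Therefore $\Col_n+\mathrm R_\phi$ proves $\psi$.

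Finally, $\mathrm R_\phi$ makes $\exists Y\phi$ equivalent to $\forall Z\,\Ext_\phi$. So the $\Sigma^1_1$ formulas are closed under negation, as well as under conjunction and both kinds of existential quantifier.
\end{proof}

If arithmetical formulas are regarded as quantifier free, this says that $\Col_n$ has a model companion. For $n=1$, over $\mathbf{RCA_0^*}$, the corresponding result is in \cite{fkwy}, where the companion is given by weak K\"onig's lemma. Our conservation criterion is a variant of the one behind their proof that $\Pmax(\Col_n)$ is computably enumerable.

\section{Conclusion}

Our exact results concern models in which $I\Sigma_2$ fails. Theorem~\ref{other} confines the remaining content of the free set theorem to models of $I\Sigma_m+\neg B\Sigma_{m+1}$, and shows that there is some for every $m\geq1$. We have not axiomatized it.

\begin{question}
Is there a natural axiomatization of the $\Pi^1_1$ consequences of $\RCA+\FS$?
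\end{question}

The proof of Theorem~\ref{other} adds sets which destroy $I\Sigma_2$. Preserving more induction seems to call for trees of transfinite rank.

\begin{question}
Does $\FS$ belong to $\Pmax(\Col_n)$ for $n\geq3$? Is there an analogue of Corollary~\ref{main} over these theories?
\end{question}

The scheme of Theorem~\ref{axioms} uses formulas of unbounded arithmetical complexity, and we see no way to bound it.

\begin{question}
Is $\Pmax(\Col_n)$ finitely axiomatizable for some $n\geq2$?
\end{question}

\begin{thebibliography}{99}

\bibitem{belanger} D. Belanger, \emph{Conservation theorems for the cohesiveness principle}, preprint.

\bibitem{cghj} P. Cholak, M. Giusto, J. Hirst and C. Jockusch, \emph{Free sets and reverse mathematics}, in Reverse Mathematics 2001, Lecture Notes in Logic 21, 2005.

\bibitem{cjs} P. Cholak, C. Jockusch and T. Slaman, \emph{On the strength of Ramsey's theorem for pairs}, J. Symbolic Logic 66 (2001).

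\bibitem{ehr} P. Erd\H{o}s, A. Hajnal and R. Rado, \emph{Partition relations for cardinal numbers}, Acta Math. Acad. Sci. Hungar. 16 (1965).

\bibitem{fkwy} M. Fiori-Carones, L. A. Ko{\l}odziejczyk, T. L. Wong and K. Yokoyama, \emph{An isomorphism theorem for models of weak K\"onig's lemma without primitive recursion}, J. Eur. Math. Soc. 28 (2026), 3203--3233.

\bibitem{hp} P. H\'ajek and P. Pudl\'ak, \emph{Metamathematics of First-Order Arithmetic}, Springer, 1993.

\bibitem{hwang} Hwang, proof that $\RT^2_2$ is $\Pi^1_1$ conservative over $\RCA+B\Sigma^0_2$, 2026; reference 20 of \cite{ovw}.

\bibitem{ks} J. Ketonen and R. Solovay, \emph{Rapidly growing Ramsey functions}, Ann. of Math. 113 (1981).

\bibitem{kp} L. Kirby and J. Paris, \emph{Initial segments of models of Peano's axioms}, in Set Theory and Hierarchy Theory V, Lecture Notes in Mathematics 619, 1977.

\bibitem{kky} L. A. Ko{\l}odziejczyk, K. W. Kowalik and K. Yokoyama, \emph{How strong is Ramsey's theorem if infinity can be weak?}, J. Symbolic Logic 88 (2023).

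\bibitem{kwy} L. A. Ko{\l}odziejczyk, T. L. Wong and K. Yokoyama, \emph{Ramsey's theorem for pairs, collection, and proof size}, J. Math. Log. 24 (2024).

\bibitem{kossak} R. Kossak, \emph{On extensions of models of strong fragments of arithmetic}, Proc. Amer. Math. Soc. 108 (1990).

\bibitem{lpy} Q. Le Hou\'erou, L. Levy Patey and K. Yokoyama, \emph{$\Pi^0_4$ conservation of Ramsey's theorem for pairs}, J. Lond. Math. Soc. 113 (2026); corrected version arXiv:2404.18974.

\bibitem{lp} Q. Le Hou\'erou and L. Patey, \emph{Partition theorems for Ketonen--Solovay largeness}, preprint, 2026.

\bibitem{my} Y. Miyata and K. Yokoyama, \emph{Thin set theorem for arbitrarily many colors implies bounding}, arXiv:2608.25339.

\bibitem{patey} L. Patey, \emph{Ramsey-like theorems and moduli of computation}, arXiv:1901.04388.

\bibitem{ovw} L. Patey, \emph{The first-order part of the Ordered Variable Word theorem}, arXiv:2610.27643.

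\bibitem{py} L. Patey and K. Yokoyama, \emph{The proof-theoretic strength of Ramsey's theorem for pairs and two colors}, Adv. Math. 330 (2018).

\bibitem{towsner} H. Towsner, \emph{On maximum conservative extensions}, arXiv:1302.1488.

\bibitem{wang} W. Wang, \emph{Some logically weak Ramseyan theorems}, Adv. Math. 261 (2014).

\bibitem{yokoyama} K. Yokoyama, \emph{On $\Pi^1_1$ conservativity for $\Pi^1_2$ theories in second order arithmetic}, in Proceedings of the 10th Asian Logic Conference, World Scientific, 2010.

\end{thebibliography}

\end{document}
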